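# Logarithmic suppression of bosonic bunching in dilute Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the density correlation of a three-dimensional Bose gas above its critical temperature, at all distances beyond the thermal wavelength, with a relative error that vanishes in the dilute limit. The usual relation $g^{(2)}-1=|g^{(1)}|^2$ fails at large distances for arbitrarily small repulsion. Its right side must be divided by $[1+\gamma\ln(1+\kappa r)]^2$, where $1/\kappa$ is the coherence length and $\gamma$ is an explicit constant proportional to the scattering length. The proof controls all orders in the interaction. The same law holds for the volume integrated correlation function of a large harmonic trap.

## I. INTRODUCTION

Bosonic atoms in a thermal gas tend to be detected close together. In an ideal gas this bunching is fixed by first order coherence through the Siegert relation $g^{(2)}=1+|g^{(1)}|^2$. Naraschewski and Glauber [1] extended the relation to trapped, interacting gases by combining a local density approximation with two-body scattering. Above the critical temperature their result reads

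$$g^{(2)}(r)-1=|g^{(1)}(r)|^2\Big(1-\frac{4a}{r}\Big)+\frac{2a^2}{r^2},\tag{1.1}$$

where $a$ is the scattering length. In this description the repulsion fades at large separations.

The pair correlation has since been studied by path integral Monte Carlo [2], classical field methods [3], perturbation theory in one dimension [4], and experiment [5]. Rigorous results include exponential decay from cluster expansions [6,7] and estimates on the distance to the ideal gas [8]. In the mean-field limit, the two-particle density matrix [9] and the local counting statistics [10] are known. These results do not give the tail of $g^{(2)}-1$ with small *relative* error. That tail is exponentially small, and perturbation theory for it is not uniform in $r$.

We show that the effect of the repulsion on the tail grows with distance, so that $(g^{(2)}-1)/|g^{(1)}|^2$ tends to zero. Bunching is carried by two exchange paths that join the points of detection. Their relative transverse motion is two-dimensional, so their number of encounters grows like $\ln r$.

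This mechanism is known for even correlations of the three-dimensional Ising model. The squared logarithm was anticipated by Polyakov [11], studied at high temperature in Refs. [12,13], and established up to constant factors for all $T>T_c$ by Ott and Velenik [14]. We borrow the idea of a renewal decomposition from Ornstein–Zernike theory [15], and the treatment of a logarithmic threshold from Refs. [16,17]. To our knowledge, the effect, its coefficient and the uniform crossover law are new for the Bose gas.

Section II states the result and introduces a path representation. Section III collects estimates for the ideal gas, and Sec. IV gives the proof for the interacting gas. In Sec. V we return to Eq. (1.1) and to trapped gases. Section VI concludes.

## II. DEFINITIONS

### A. Correlation functions

We set $\hbar=2m=1$, so that the thermal wavelength is $\lambda_T=\sqrt{4\pi\beta}$. The Hamiltonian is

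$$H=-\sum_i\Delta_i+\sum_{i<j}v_a(x_i-x_j),\qquad v_a(x)=a^{-2}v(x/a).\tag{2.1}$$

Here $v\ge0$ is bounded, radial and compactly supported, with scattering length one. Its height is arbitrary. The solution of $(-2\Delta+v)f=0$ that tends to one at infinity obeys $\int vf=8\pi$.

We take the grand canonical state with $\mu=-\kappa^2<0$, in the thermodynamic limit of Dirichlet boxes. By scaling, $a\to0$ is the limit $a/\lambda_T\to0$ for a fixed potential at any fixed fugacity below one. With $r=|x|$ and density $\rho$, we write

$$G^{(1)}=\langle\hat\Psi^\dagger(0)\hat\Psi(x)\rangle=\rho g^{(1)},\qquad h=\langle\hat\Psi^\dagger(0)\hat\Psi^\dagger(x)\hat\Psi(x)\hat\Psi(0)\rangle-\rho^2=\rho^2(g^{(2)}-1).$$

**Theorem.** Fix $v$, $\beta$ and $\kappa$, and put $\gamma=a/(\beta\kappa)=4\pi a/(\kappa\lambda_T^2)$.

(i) As $a\to0$, uniformly for all $r\ge\lambda_T$,

$$g^{(2)}(r)-1=[1+o(1)]\,\frac{|g^{(1)}(r)|^2}{[1+\gamma\ln(1+\kappa r)]^2}.\tag{2.2}$$

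(ii) For every sufficiently small fixed $a>0$ the limit

$$\lim_{r\to\infty}(\ln\kappa r)^2\,\frac{g^{(2)}(r)-1}{|g^{(1)}(r)|^2}\tag{2.3}$$

exists. It equals $\gamma^{-2}[1+o(1)]$ as $a\to0$.

(iii) For small $a$ and $r\ge\lambda_T$, $G^{(1)}$ lies between two positive constants times $e^{-\kappa_ar}/r$, where $\kappa_a=\kappa+O(a)$.

The estimates are uniform for $\kappa$ in compact subsets of $(0,\infty)$. In the proofs we put $\beta=1$ and take the range of $v_a$ smaller than one. Constants $C$ depend on neither $a$ nor $r$.

### B. Paths and clusters

A path $\omega$ moves in $\mathbb R^3$ for a duration $t(\omega)$. It carries a clock $\tau\in\mathbb T=\mathbb R/\mathbb Z$ that advances at unit speed. We write $Y=(y,\tau)$, and give the points $0$ and $x$ clock zero.

Let $\mathrm{Br}^t_{yy'}$ be the Brownian bridge measure of total mass $H_t(y-y')$, where $H_t(y)=(4\pi t)^{-3/2}e^{-y^2/4t}$. The measures of open paths and of loops are

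$$P_{YY'}=\sum_{t>0,\ t\equiv\tau'-\tau}e^{-\kappa^2t}\,\mathrm{Br}^t_{yy'},\qquad \nu=\sum_{k\ge1}\frac{e^{-\kappa^2k}}k\int dy\,\mathrm{Br}^k_{yy}.$$

For a functional $\Phi$ of the unrooted loop, one may place the root at any visit:

$$\int\nu(d\omega)\,\Phi(\omega)\sum_{t\equiv\tau}u(\omega(t))=\int dy\,u(y)\int P_{YY}(d\omega)\,\Phi(\omega).\tag{2.4}$$

Two paths interact at equal clock readings,

$$V(\omega,\omega')=\int_0^1d\tau\sum_{t,t'\equiv\tau}v_a(\omega(t)-\omega'(t')),\qquad \zeta=1-e^{-V}.$$

The self-energy $U(\omega)$ is the same expression for unordered pairs of distinct instants on one path. We speak of a *contact* when two such points are within range of each other.

A *polymer* is a loop, a path, or a pair of paths $\omega\cup\omega'$ regarded as one object. Let $\varphi$ be the sum, over connected graphs on a set of polymers, of $\prod_{\rm edges}(-\zeta)$. For a list $\Omega$ of pinned polymers define

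$$[\Omega]=\sum_{k\ge0}\frac1{k!}\int\nu(d\omega_1)\cdots\nu(d\omega_k)\,\varphi(\Omega,\omega_1,\dots,\omega_k)\prod_{\text{all polymers}}e^{-U}.$$

The Feynman–Kac representation [6] and the cluster expansion [7, Theorems 1 and 2] give

$$G^{(1)}=\int P_{0x}\,[\omega],\qquad h=\int P_{0x}P_{x0}\,[\omega\cup\omega']+\int P_{00}P_{xx}\,[\omega,\omega'].\tag{2.5}$$

These expansions hold if $\int\nu(d\omega')\,\zeta(\omega,\omega')e^{\theta t(\omega')}\le\theta t(\omega)$ for some $\theta>0$. We verify this in Eq. (4.1). We shall also use Penrose's inequality [18], $|\varphi|\le\sum_{\rm trees}\prod_{\rm edges}\zeta$.

## III. IDEAL GASES

### A. Correlation functions

The total mass of $P_{0Y}$, for $0<\tau\le1$, is

$$G_0(y,\tau)=\sum_{k\ge0}e^{-\kappa^2(k+\tau)}H_{k+\tau}(y)=\sum_{p_0\in2\pi\mathbb Z}e^{ip_0\tau}\,\frac{e^{-\sqrt{\kappa^2+ip_0}\,|y|}}{4\pi|y|}.\tag{3.1}$$

In the ideal gas $G^{(1)}=G_0(x,1)$ and $h=G_0(x,1)^2$. We shall need

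$$\Pi(y,\tau)=G_0(y,\tau)G_0(y,1-\tau),\qquad I(x)=\int_0^1d\tau\int dy\,\Pi(y,\tau)\Pi(x-y,\tau).$$

The function $\Pi$ is integrable. For $|y|\ge1$ it equals $e^{-2\kappa|y|}(4\pi|y|)^{-2}[1+O(e^{-c|y|})]$ with some $c>0$.

The unit balls around $0$ and $x$ contribute $O(G_0(x,1)^2)$ to $I$. Elsewhere we use $r_1=|y|$ and $r_2=|x-y|$, with volume element $2\pi r_1r_2\,dr_1dr_2/r$. Integration at fixed $r_1+r_2$ gives

$$I(x)=G_0(x,1)^2\,\frac{\ln r+O(1)}{8\pi\kappa}\qquad(r\to\infty).\tag{3.2}$$

### B. Weighted paths

Divide space into slabs by the planes $y_1\in\ell\mathbb Z$. Let $N(\omega)$ count the complete crossings of slabs by $\omega$, and define

$$W_s(\omega)=\exp\big\{\tfrac34\kappa\ell N(\omega)+s\theta[t(\omega)+\operatorname{diam}\omega]\big\},\qquad s=1,2,3.$$

The weight of a concatenation is at most a constant times the product of the weights.

Let $F_{Y\xi}$ be the measure of paths from $Y$, weighted by $e^{-\kappa^2t}$ and stopped on first reaching a given grid plane. It is taken as a density in the arrival point $\xi\in\mathbb E=\mathbb R^2\times\mathbb T$. Let $\mathcal G(Y,Y')$ denote the integral of $W_2$ with respect to either $P_{YY'}$ or $F_{YY'}$.

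**Lemma 1.** There are $\theta>0$ and $\ell_0\ge10$ such that, for each $\ell\ge\ell_0$, the bound $\mathcal G(Y,Y')\le Ce^{-\theta|y-y'|}$ holds in the following cases:

- for $P$, if $|y-y'|\ge1$;
- for $P$, if $\tau'-\tau$, represented in $(0,1]$, is at least $1/2$;
- for $F$, if $y$ is at least a unit distance from the target plane.

Without these restrictions, $\int dY\,\mathcal G\le C$ for both measures, and $\int dY'\,\mathcal G\le C$ for $P$.

*Proof.* For the pointwise bounds it suffices to bound the integral of $W_3$ by a constant.

Split the path into steps at the successive times when it reaches a new grid plane. A step contains one crossing and has longitudinal extent at most $2\ell$. Its duration obeys $\mathrm E\,e^{-k^2t}=1/\cosh k\ell$. The independent transverse motion obeys $\mathrm E\,e^{3\theta\operatorname{diam}}\le Ce^{C\theta^2t}$.

For small $\theta$, the mean of $e^{-\kappa^2t}W_3$ over one step is therefore at most $Ce^{(3\kappa/4+6\theta-7\kappa/8)\ell}$. This is less than $1/2$ for large $\ell$. The sum over the number of steps converges, and the incomplete first and last steps have bounded weight.

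This bounds the total masses. Integrability follows by time reversal for $P$. For $F$ it follows from translation invariance along the plane and the spare factor $e^{-\theta|y-y'|}$.

For $F$, the last step covers at least a unit distance. Its weighted density in position and clock is thus bounded.

For $P$ and $t\le1$, each half of a bridge is a free path with density at most $Ct^{-3/2}$. All exponential moments of $N$ and of the diameter are finite, so $\int\mathrm{Br}^tW_3^2\le Ct^{-3/2}$. The Cauchy–Schwarz inequality gives

$$\int\mathrm{Br}^t_{yy'}W_3\le CH_{2t}(y-y').$$

This handles $t<1/2$. For longer paths we apply it to the last half unit of time. ∎

From now on constants may depend on $\ell$.

## IV. STRONGLY INTERACTING, DILUTE GASES

Let $\Phi\ge0$ be a loop weight with $\sup_Y\int P_{YY}\Phi e^{\theta t}\le C$. Since $\zeta\le V$ and $\int v_a=a\int v$, Eq. (2.4) gives

$$\int\nu(d\omega')\,\zeta(\omega,\omega')\,\Phi(\omega')e^{\theta t(\omega')}\le Ca\,t(\omega).\tag{4.1}$$

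The choice $\Phi=1$ justifies Eq. (2.5) for small $a$.

Now sum over trees of loops attached to $\omega$, with a factor $\Phi$ for each loop and $\zeta$ for each edge. By induction on the height, the sum is at most $e^{\theta t(\omega)}$. This remains true if $\Phi$ is multiplied by $c/a$ with $c$ small. Hence trees with at least $k$ loops contribute at most $(Ca)^ke^{\theta t(\omega)}$. We call this the *tree bound*.

### A. Decomposition of the clusters

Take $x=(r,0,0)$ and define $n$ by $(2n+2)\ell\le r<(2n+4)\ell$. The *gates* are the slabs

$$\Gamma_j=\{2j\ell\le y_1\le(2j+1)\ell\},\qquad j=1,\dots,n.$$

Let $\Gamma_j^+$ be the unit neighborhood of $\Gamma_j$.

In a cluster contributing to $h$, call $\Gamma_j$ *narrow* if only one polymer meets $\Gamma_j^+$ and this polymer crosses $\Gamma_j$ exactly twice. Its rightward crossing ends at a point $\xi$ on the right face. Its leftward crossing ends at a point $\eta$ on the left face. These points divide the polymer into a right arc $\xi\to\eta$ and a left arc $\eta\to\xi$.

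The free measure factorizes at $\xi$ and $\eta$. For a pinned polymer this is the strong Markov property. An unpinned loop can be rooted uniformly on its right arc by Eq. (2.4). Integration over the root then cancels the inverse duration of that arc and leaves $F_{\xi\eta}F_{\eta\xi}\,d\xi\,d\eta$.

The function $\varphi$ also factorizes. The crossing polymer is a cut vertex of the graph, and each other polymer can touch only one of its arcs.

The only remaining coupling is the energy $V_j$ between the two arcs. It involves only points of $\Gamma_j^+$, so different $V_j$ involve disjoint pairs of points. At every narrow gate we write $e^{-V_j}=1+(e^{-V_j}-1)$, and call the gate a *cut* when the first term is chosen.

Each term of the resulting sum factorizes into pieces between consecutive cuts. If $J$ is the set of narrow gates inside a piece, its weight is

$$\varphi\,\exp\Big(-\sum U+\sum_{j\in J}V_j\Big)\prod_{j\in J}(e^{-V_j}-1).\tag{4.2}$$

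The exponential is at most one. Besides unpinned loops, each piece contains two pinned paths. There are three kinds of pieces.

1. Between cuts at $(\xi,\eta)$ and $(\xi',\eta')$, the paths either go through or turn back. In the first case $\xi\to\xi'$ and $\eta'\to\eta$ form one polymer. In the second case $\xi\to\eta$ and $\eta'\to\xi'$ are two polymers. All paths are restricted so that both end gates are narrow. For cuts at $\Gamma_j$ and $\Gamma_{j+m}$, the integrated weight is a kernel $D_m(\xi,\eta;\xi',\eta')$.
2. Before a first cut at $\Gamma_m$, there is either one polymer made of $0\to\xi$ and $\eta\to0$, or a loop through $0$ and a separate arc $\eta\to\xi$. The integrated weight is $A_m(\xi,\eta)$.
3. After a last cut at $\Gamma_{n-m}$, the analogous weight is $B_m(\xi,\eta)$. It depends also on the offset $r-2n\ell$.

Let $E$ be the contribution without cuts. Write $D(w)=\sum_mD_mw^m$, and similarly for other sequences. With $[w^n]$ denoting a coefficient, we have the exact identity

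$$h=E+[w^n]\,\big\langle A(w),[1-D(w)]^{-1}B(w)\big\rangle.\tag{4.3}$$

For $G^{(1)}$ we make the same construction with one crossing instead of two. Its middle pieces are convolution kernels $d_m(\xi'-\xi)$. The kernel $T_m=[w^m](1-d)^{-1}$ is the full weight between two cuts, with no condition on the gates in between.

Finally, $|G^{(1)}|^2$ is a product of two independent clusters, for $0\to x$ and $x\to0$. We decompose it at the gates that are narrow for both, taking $V_j$ to be the sum of the two energies. This gives Eq. (4.3) with kernels $E^0,A^0,D^0,B^0$. The coefficients of $R=(1-D^0)^{-1}$ are

$$R_m(\xi,\eta;\xi',\eta')=T_m(\xi'-\xi)\,T_m(\eta-\eta').\tag{4.4}$$

Thus $R$ contains the full dressing of each path by the medium. The difference $K=D^0-D$ describes the interaction between the two paths.

### B. Bounds on the pieces

Let $U_j\ge V_j$ be the part of a polymer's self-energy that comes from $\Gamma_j^+$. For a fixed large constant $b$ put

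$$X=\prod_j[1+b\min(1,U_j)],$$

where $j$ runs over the interior gates of the piece.

**Lemma 2.** For small $a$ the following hold.

(a) $\int W_2X\le C$ for a loop rooted anywhere. For a pinned polymer of a piece, $\int W_2(X-1)\le Ca$.

(b) For the two pinned paths of a piece, or of Eq. (2.5) with $r\ge\lambda_T$,

$$\int W_2(\omega)W_2(\omega')\,[U(\omega)+U(\omega')+V(\omega,\omega')]\le Ca.$$

*Proof.* (a) At most one gate lies within distance three of the root of a loop. We bound its factor by $1+b$. In the remaining factors we use $\min(1,U_j)\le U_j$ and expand.

A term with $k$ gates has $k$ contacts, one in each of these gates. Split the paths at the $2k$ points involved. Consecutive points are either at least a unit distance apart, or belong to the same contact and have equal clocks. Lemma 1 therefore bounds every factor by $Ce^{-\theta|y-y'|}$.

Now follow the paths. The first visit to a contact costs $Cb\int v_a$ after integration over its position and clock. At a second visit we sum over the earlier contacts. These lie in distinct gates, so the sum of the exponential factors is bounded. The choice between first and second visits, and of where one path ends, costs at most $C^k$. The terms with $k$ gates thus total at most $C(Cba)^k$.

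(b) For $U$, split the path at the two contact points $Y,Y'$. The middle factor is bounded because the clocks agree. By Lemma 1, at least one of $\mathcal G(\text{start},Y)$ and $\mathcal G(Y',\text{end})$ is bounded, and the other is integrable. The result is at most $C\int v_a$.

For $V$, each path has a weighted occupation density at most $C\mathcal G(\text{start},Y)\mathcal G(Y,\text{end})$, which is integrable for the same reason. This density can be unbounded only in two places:

- within unit distance of a face that carries an end point of the path;
- within unit distance of $0$ or $x$, during the half period after departure or before arrival.

At each clock reading, these sets for the two paths are more than a unit distance apart. One of the two densities is therefore bounded at every contact, and we again obtain $C\int v_a$. ∎

Put $M=2\kappa\ell$. Let $\Delta$ be the transverse diameter of the arguments of a kernel, with the origin included for $A$ and $B$.

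**Lemma 3.** For small $a$,

$$|d_m|\le Ce^{-3Mm/2-\theta\Delta},\qquad |A_m|,|B_m|\le Ce^{-9Mm/4-\theta\Delta},\qquad |E|\le Ce^{-9Mn/4}.\tag{4.5}$$

The same bounds hold for $A^0,B^0,E^0$. Each of these kernels differs from its value at $a=0$ by at most $Ca$ times its bound. At $a=0$ the superscript makes no difference. Moreover,

$$|K_m|\le Ca\,e^{-9Mm/4-\theta\Delta}.\tag{4.6}$$

*Proof.* Consider a piece of length $m$ with $k$ paths and loops. Call a slab special if it lies within unit distance of an end point of a path, or of a leftmost or rightmost point of a path or loop. There are at most $Ck$ special slabs.

By connectedness, every other slab of the piece is crossed at least twice. If a gate that is not special is crossed only twice, it is narrow. Otherwise it is crossed at least four times. Hence

$$\sum N\ge6m-2|J|-Ck.\tag{4.7}$$

The same count applies to the two independent clusters. For $d_m$ the term $6m$ is replaced by $4m$.

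If the contacts connect the pinned paths, then $\Delta\le\sum(\operatorname{diam}+1)$. This also holds for $A^0$ and $B^0$, whose two paths share an end point. Combining it with Eq. (4.7), we obtain for large $b$

$$e^{9Mm/4+\theta\Delta}\le b^{k+|J|}\prod W_1.$$

For $d_m$ the same inequality holds with $3/2$ in place of $9/4$.

Apply Penrose's inequality to Eq. (4.2), together with $|e^{-V_j}-1|\le\min(1,U_j)$. If there are two pinned polymers, delete the last tree edge on the route from one to the other, using $\zeta\le1$. There are at most $k$ ways to restore that edge, which can be absorbed by increasing $b$.

Each remaining tree has one pinned root, and each loop has weight at most $\Phi=bW_1X$. The tree bound and Lemmas 1 and 2(a) now give Eq. (4.5).

Terms with an unpinned loop carry a factor $Ca$ by the tree bound. Terms without such a loop but with $J\ne\emptyset$ carry this factor by Lemma 2(a). The remaining terms differ from their ideal values by at most $U+U'+V$, so Lemma 2(b) applies.

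It remains to bound $K$. Pieces that turn back occur only in $D$. Their paths are connected by contacts, and they vanish at $a=0$, so the preceding bounds apply.

For pieces that go through, the integrands of $D$ and $D^0$ coincide unless contacts connect the two paths. When the paths are connected, we have the bound on $\Delta$. The factor $Ca$ then follows as before. ∎

### C. First order correlation function

Let $p=(p_\perp,p_0)$ be the variable dual to $\mathbb E$, and put $k_p=(\kappa^2+p_\perp^2+ip_0)^{1/2}$. At $a=0$ the exit problem for an interval gives

$$\hat T_m(p)=\frac{\sinh k_p\ell}{\sinh[(2m+1)k_p\ell]}=(1-e^{-2k_p\ell})e^{-2mk_p\ell}+O(e^{-3Mm}).$$

Here $\operatorname{Re}k_p>\kappa$ unless $p=0$. For $p$ near zero, $1-\hat d(w,p)$ therefore has exactly one zero in $|w|\le e^{5M/4}$. This zero is simple and lies at $e^{2k_p\ell}$. For all other $p$, $\hat T(w,p)$ is uniformly bounded on a disc of radius larger than $e^M$.

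By Lemma 3, the interaction changes $\hat d$ by $O(a)$ on these discs, analytically in $p_\perp$. Rouché's theorem and a Neumann series give $\delta,\delta_1>0$ such that

$$\hat T_m(p)=z(p_\perp)e^{-m\epsilon(p_\perp)}[1+O(e^{-\delta m})]\qquad(p_0=0,\ |p_\perp|\le\delta_1),\tag{4.8}$$

and $|\hat T_m(p)|\le Ce^{-m[\epsilon(0)+\delta]}$ otherwise.

The functions $z$ and $\epsilon$ are real, radial and analytic. Together with their derivatives, they are within $O(a)$ of $1-e^{-2k_p\ell}$ and $2k_p\ell$. In particular, $\epsilon$ is strictly convex.

### D. Second order correlation function

Describe a pair by $u=\xi-\eta$, its transverse midpoint, and the clock of $\eta$. Fourier transformation in the last two variables introduces a conserved total momentum $q=(q_\perp,q_0)$. Equation (4.3) becomes an integral over $q$, in which

$$(1-D)^{-1}=R(1+KR)^{-1}.$$

By Eq. (4.4), $R_m(q)$ is a Fourier multiplier in $u$. It is the product of two factors $\hat T_m$ whose arguments differ by $q$. Put $M_q=2\epsilon(q_\perp/2)$, and let $\mathcal N=\{q_0=0,\ |q_\perp|\le\delta_2\}$ with $\delta_2$ small.

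Outside $\mathcal N$, Eq. (4.8) and the bound following it give $\|R_m(q)\|\le Ce^{-m(M_0+\delta')}$ on $L^2$, for some $\delta'>0$. Since $K=O(a)$, a Neumann series gives such a bound for $(1-D)^{-1}$ as well.

By Plancherel's theorem, this region contributes $O(e^{-n(M_0+\delta')})$ to both $h$ and $|G^{(1)}|^2$, after decreasing $\delta'$ if necessary. The difference of the two contributions has an additional factor $a$. The terms $E$ and $E^0$ obey the same bounds.

For $q\in\mathcal N$ we use the spaces $\mathcal H_\pm=L^2(\mathbb E,e^{\pm\theta|u_\perp|/4}du)$. Lemma 3 bounds $A_m(q)$ and $B_m(q)$ in $\mathcal H_+$, and $K_m(q)$ as a map from $\mathcal H_-$ to $\mathcal H_+$.

The multiplier $\hat T_m(p-q/2)\hat T_m(p+q/2)$ is concentrated at $p=0$. Laplace's method in the two components of $p_\perp$ gives

$$e^{mM_q}R_m(q)=\frac{c_q}m\,|1\rangle\langle1|+O(m^{-3/2})\qquad(\mathcal H_+\to\mathcal H_-).\tag{4.9}$$

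Here $c_q>0$ is smooth and $1$ is the constant function. The error includes the estimate $|e^{ip_\perp\cdot(u-u')}-1|\le|p_\perp||u_\perp-u'_\perp|$. Momenta away from zero contribute an exponentially smaller operator on $L^2$.

Replace $w$ by $we^{M_q}$ in all series. For $\sigma>1$, let $\mathcal A_\sigma$ be the Banach algebra of series with coefficients $O((1+m)^{-\sigma})$. Then

$$R=c_q\Lambda|1\rangle\langle1|+S,\qquad\Lambda=-\ln(1-w),$$

with $S$ bounded in $\mathcal A_{3/2}$. The series $K'=K(1+SK)^{-1}$ is $O(a)$ in this algebra. Summing the rank one term exactly gives

$$\langle A,(1-D)^{-1}B\rangle=\chi+\frac{\alpha\Lambda}{1+k\Lambda},\tag{4.10}$$

where

$$k=c_q\langle1,K'1\rangle,\qquad \chi=\langle A,(S-SK'S)B\rangle,\qquad \alpha=c_q\langle A,(1-SK')1\rangle\langle1,(1-K'S)B\rangle.$$

These three scalar series are bounded in $\mathcal A_{3/2}$, and $k=O(a)$. For $|G^{(1)}|^2$ the same formula holds with $k=0$ and with series $\alpha^0=\alpha+O(a)$ and $\chi^0=\chi+O(a)$.

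The values at $w=1$ are continuous in $q$. The number $k_q(1)$ is real, because the kernels are real and invariant under $y_\perp\to-y_\perp$. Define $\gamma_a=k_{q=0}(1)$. Since $K'=K+O(a^2)$ and the kernels decay exponentially,

$$k_q(1)=\gamma_a+O(a|q|+a^2),\qquad \alpha_q(1)=\alpha^0_{q=0}(1)+O(a+|q|).\tag{4.11}$$

To extract coefficients we use $\psi=\Lambda/(1+s\Lambda)$ for small $s\ge0$. The denominator has no zero in the disc $|w|\le2$ slit along $[1,2]$. Cauchy's formula therefore gives

$$\psi_n=\int_0^1\frac{(1+t)^{-n-1}\,dt}{(1-s\ln t)^2+\pi^2s^2}+O(2^{-n}).$$

Rescaling $t$ by $n$ shows, uniformly in $s$, that

$$\psi_n=\frac1{n(1+s\ln n)^2}\Big[1+O\Big(\frac s{1+s\ln n}+\frac1n\Big)\Big],\qquad|\psi_n-\psi_{n-1}|\le\frac C{n^2}.\tag{4.12}$$

Let $\phi\in\mathcal A_\sigma$ with $1<\sigma<2$. Splitting the convolution at $n/2$ gives

$$[w^n]\,(\phi-\phi(1))\psi=O(\|\phi\|\,n^{-\sigma}\ln n).\tag{4.13}$$

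First take $s=0$. Gaussian integration over $q\in\mathcal N$ yields

$$|G^{(1)}|^2=e^{-nM_0}n^{-2}[\Theta+O(n^{-1/4})].\tag{4.14}$$

The amplitude $\Theta$ depends on the offset $r-2n\ell$ and is within $O(a)$ of its ideal value. By Eq. (3.1), that value is bounded away from zero and infinity. For bounded $r$, the tree bound and Lemma 2(b) give $G^{(1)}=G_0(x,1)+O(a)$. This proves part (iii), with $\kappa_a=M_0/4\ell$.

### E. The coefficient of the logarithm

We identify $\gamma_a$ by comparison with perturbation theory at a fixed distance. Separating the graphs that connect the two pinned paths gives

$$h-|G^{(1)}|^2=\int(P_{0x}P_{x0}+P_{00}P_{xx})\,[\omega,\omega'].\tag{4.15}$$

By the tree bound and Lemma 2(b), this is $O(a)$ uniformly on bounded intervals of $r\ge\lambda_T$. At fixed $x$ we claim the expected first order formula

$$h-|G^{(1)}|^2=-16\pi aI(x)+o(a).\tag{4.16}$$

Terms with two or more loops are $O(a^2)$. In a tree with one loop, bound an edge to that loop by $V$. This gives $a$ times a finite measure. Bound the other edge by the indicator of a further contact. In three dimensions, Brownian paths almost surely have no coincidence at equal clocks other than the one imposed. The indicator thus tends to zero, and these terms are $o(a)$ by dominated convergence.

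For the term without loops, write

$$1-e^{-V}=\int_0^1d\tau\sum_{t,t'\equiv\tau}v_a(\omega(t)-\omega'(t'))\,e^{-V_{>\tau}},$$

where $V_{>\tau}$ contains the clock readings between $\tau$ and $1$. Condition on a contact at $(y,\tau)$ with separation $az$.

As $a\to0$, the self-energies and all other contacts disappear for the reason just given. By Brownian scaling and transience, the mean of $e^{-V_{>\tau}}$ tends to

$$\mathrm E\exp\Big[-\int_0^\infty v(z+\mathsf b_t)\,dt\Big]=f(z),$$

where $\mathsf b$ is Brownian motion with generator $2\Delta$.

For either pairing in Eq. (4.15), the product of the four free propagators tends in $L^1$ to $\Pi(y,\tau)\Pi(x-y,\tau)$, by the bounds used for Lemma 2(b). Each pairing therefore contributes $-aI\int vf=-8\pi aI$. This proves Eq. (4.16).

We now expand Eq. (4.10) in $a$ at fixed $n$. Its difference from the expression for $|G^{(1)}|^2$ is, coefficient by coefficient,

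$$(\chi-\chi^0)+(\alpha-\alpha^0)\Lambda-\alpha k\Lambda^2+O_n(a^2).$$

For $\phi\in\mathcal A_{3/2}$, the argument for Eq. (4.13) gives $[w^n]\phi\Lambda^2=2\phi(1)n^{-1}\ln n+O(\|\phi\|/n)$. We integrate over $q$ and use Eqs. (4.11) and (4.14). For large $n$,

$$\frac h{|G^{(1)}|^2}-1=-2\gamma_a\ln n+O(a)+O_n(a^2),$$

where the constant in $O(a)$ does not depend on $n$.

By Eqs. (3.2) and (4.16), the same quantity equals $-(2a/\kappa)[\ln n+O(1)]+o_n(a)$. Letting first $a\to0$ and then $n\to\infty$ gives

$$\gamma_a=\frac a\kappa\,[1+o(1)].\tag{4.17}$$

In particular, $k_q(1)\ge\gamma_a/2>0$ throughout $\mathcal N$ when $\delta_2$ and $a$ are small.

We can now take $s=k_q(1)$ in $\psi$ and write

$$\frac{\alpha\Lambda}{1+k\Lambda}=\psi\,\frac\alpha{1+(k-s)\psi}.$$

By Eq. (4.13), $(k-s)\psi$ is $O(a)$ in $\mathcal A_{4/3}$, and it vanishes at $w=1$. The last fraction is therefore bounded in $\mathcal A_{4/3}$ and has the value $\alpha(1)$ at $w=1$. Applying Eq. (4.13) once more gives

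$$[w^n]\,\langle A,(1-D)^{-1}B\rangle=\alpha(1)\psi_n+O(n^{-5/4}).\tag{4.18}$$

Integrate over $q$, using Eqs. (4.11) and (4.12), and divide by Eq. (4.14). The result is

$$\frac h{|G^{(1)}|^2}=\frac{1+O(a)+O(n^{-1/5})}{(1+\gamma_a\ln n)^2}.\tag{4.19}$$

Here $\ln n=\ln(1+\kappa r)+O(1)$. Equations (4.17) and (4.19) control large $r$, and the bound following Eq. (4.15) controls bounded $r$. Together they prove part (i). Restoring the units replaces $a/\kappa$ by $a/(\beta\kappa)$.

For part (ii), fix $a$ and put $\mathcal F(r)=(\ln r)^2h/|G^{(1)}|^2$. Equations (4.12) and (4.18), with continuity in $q$, show that

$$\mathcal F(r)-\frac{\alpha_{q=0}(1)}{\alpha^0_{q=0}(1)\,\gamma_a^2}\longrightarrow0\qquad(r\to\infty).$$

The subtracted function depends on $r$ only through the offset, so it has period $2\ell$. Hence $\mathcal F(r+2\ell)-\mathcal F(r)\to0$.

The construction works for every $\ell\in[\ell_0,2\ell_0]$ with a common bound on $a$. It follows that $\mathcal F(r+t)-\mathcal F(r)\to0$ for every real $t$. The periodic function is therefore constant, and by Eqs. (4.11) and (4.17) it equals $\gamma^{-2}[1+o(1)]$. This completes the proof. ∎

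## V. COHERENCE PROPERTIES

Combining parts (ii) and (iii) gives

$$g^{(2)}(r)-1\asymp\frac{e^{-2\kappa_ar}}{r^2(\ln\kappa r)^2}\qquad(r\to\infty).$$

The density correlation length is exactly half the coherence length. The algebraic tail $2a^2/r^2$ of Eq. (1.1) is absent, and the exchange term is suppressed by a factor that grows without bound. The Siegert relation holds to leading order precisely when $\gamma\ln(1+\kappa r)\ll1$.

The term $-4a|g^{(1)}|^2/r$ of Eq. (1.1) is recovered in the Boltzmann limit. Keeping only $k=0$ in Eq. (3.1) gives $I=|G^{(1)}|^2/(4\pi r)$, and Eq. (4.16) then reproduces that term. At any fixed fugacity, however, the tail is carried by long exchange cycles, and Eq. (3.2) replaces $1/r$ by a logarithm. For orientation, $a=0.01\lambda_T$ and $1/\kappa=\lambda_T$ give $\gamma\approx0.13$.

The result extends to the volume integrated functions considered in Ref. [1]. Add a trap $|y|^2/L^2$, keeping the central chemical potential $-\kappa^2$. Then, as $a\to0$ and uniformly for $r\ge\lambda_T$,

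$$\lim_{L\to\infty}\frac{\int dy\,h_L(y,y+x)}{\int dy\,|G^{(1)}_L(y,y+x)|^2}=\frac{1+o(1)}{[1+\gamma\ln(1+\kappa r)]^2},\tag{5.1}$$

where $h_L$ is the truncated pair function and $\gamma$ takes its value at the center.

To prove this, note that the trap multiplies each path weight by a factor at most one. For a pinned path, this factor is bounded by a Gaussian in $y'=y/L$. Dominated convergence in Eq. (2.5) turns both integrals, divided by $L^3$, into integrals over $y'$ of the homogeneous functions with $\kappa(y')^2=\kappa^2+y'^2$.

For $y'^2\le3\kappa^2$ the Theorem applies uniformly. For $y'^2>3\kappa^2$ we compare with chemical potential $-4\kappa^2$ and count only two crossings per slab in the proof of Lemma 3. Both integrands are then at most $Ce^{-y'^2-3\kappa r}$, and their difference has an additional factor $a$.

For bounded $r$, both sides of Eq. (5.1) tend to one. For large $r$, part (iii) shows that everything outside an arbitrarily small neighborhood of $y'=0$ is exponentially negligible once $a$ is small. Equation (5.1) follows from part (i).

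## VI. CONCLUSION

We have obtained the density correlation of a dilute, uncondensed Bose gas with vanishing relative error at every distance beyond the thermal wavelength. The result replaces the formula of Naraschewski and Glauber in this range. It shows that first order coherence does not determine the bunching tail in the way it does for an ideal gas, however small the scattering length.

The proof requires a fixed fugacity below one and a bounded potential of finite range. It does not cover strict hard spheres, the critical region, or the condensed phase, and it gives no rate for the $o(1)$ in Eq. (4.17).
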